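\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sg}[1]{\mathcal{S}^{\dagger}(#1;C^r)}
\newcommand{\scg}[1]{\mathcal{SC}^{\dagger}(#1;C^r)}
\newcommand{\ag}[1]{\mathcal{A}^{\dagger}(#1)}
\newcommand{\fc}[1]{\mathcal{C}^{\dagger}(#1)}
\newcommand{\p}[1]{\medskip\noindent\textit{#1.}}
\setlist{noitemsep}
\title{Fine graphs for diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
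\begin{document}
\maketitle

\begin{abstract}
\noindent For every manifold of dimension at least 2 and every regularity $1\leq r\leq\omega$, we give a disjointness graph of embedded spheres whose automorphism group is the group of $C^r$ diffeomorphisms. In genus at least 2, an induced subgraph of the fine curve graph has the same property. We also show that automorphisms of the graph of analytic spheres are analytic in dimension at least 3, and that automorphisms of the quasicircle graph are quasiconformal.
\end{abstract}

\section{Introduction}\label{intro}

Let $M$ be a connected $C^r$ manifold without boundary of dimension $n\geq2$, where $r\in\{1,2,\ldots,\infty,\omega\}$ and $C^\omega$ means real analytic. A \emph{wall} in $\R^n$ is a compact $(n-1)$-dimensional rectangle with edges parallel to the coordinate axes. A subset $a\subset M$ homeomorphic to $S^{n-1}$ is a \emph{staircase sphere} if each $p\in a$ is the center of a $C^r$ chart with the following property: near every point of the chart other than $p$, the set $a$ agrees with a finite union of walls. We call such a chart \emph{adapted} to $a$ at $p$. Spheres of class $C^r$ and boundaries of coordinate cubes are examples, but the definition also lets infinitely many steps accumulate at $p$. The \emph{staircase graph} $\sg{M}$ has a vertex for each staircase sphere and an edge for each disjoint pair.

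The group $\diff^r(M)$ acts on this graph. It also acts on the subgraph of $C^r$ spheres, which is the obvious candidate for a combinatorial model. Indeed, Long--Margalit--Pham--Verberne--Yao conjectured that the graph of smooth essential curves on a surface has the diffeomorphism group as its automorphism group (see \cite[Section 1.1]{LRW}). An example of Le~Roux--Wolff \cite{LRW} shows that it does not. This left open the problem of finding a fine graph whose automorphisms are exactly the diffeomorphisms. We solve this problem in every dimension $n\geq 2$ and every regularity.

\begin{maintheorem}
Let $M$ and $N$ be connected $C^r$ manifolds without boundary of dimension at least $2$. Every isomorphism $\sg{M}\to\sg{N}$ is induced by a unique $C^r$ diffeomorphism $M\to N$. In particular,
$$\aut\sg{M}\cong\diff^r(M).$$
\end{maintheorem}

The abstract graph is therefore a complete invariant of the diffeomorphism type. For instance, it distinguishes $\R^4$ from each exotic $\R^4$.

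On surfaces, essential curves suffice. Let $S_g$ be a closed oriented surface of genus $g\geq2$, with the $C^r$ structure given by a hyperbolic metric. Let $\scg{S_g}$ be the subgraph of $\sg{S_g}$ induced by the essential curves.

\begin{theorem}\label{thmsurface}
For $g\geq2$ and every $r$, the action of $\diff^r(S_g)$ gives an isomorphism $\diff^r(S_g)\to\aut\scg{S_g}$.
\end{theorem}

This is an induced subgraph of the fine curve graph $\fc{S_g}$. Approximating curves by polygons shows that it is isometrically embedded and 1-dense. So it retains the hyperbolic geometry found by Bowden--Hensel--Webb \cite{BHW}.

We also find one setting where the obvious candidate does work. For an analytic manifold $M$, let $\ag{M}$ be the disjointness graph of the analytic submanifolds homeomorphic to $S^{n-1}$.

\begin{theorem}\label{thmanalytic}
Let $M$ and $N$ be connected analytic manifolds without boundary of dimension at least $3$. Every isomorphism $\ag{M}\to\ag{N}$ is induced by a unique analytic diffeomorphism. In particular, $\aut\ag{M}\cong\diff^\omega(M)$.
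\end{theorem}

Section~\ref{examples} shows that this fails in dimension 2, and that it fails for $C^\infty$ spheres in every dimension. Our last result answers a question of Booth--Nolte--Verberne \cite{BNV}. As in their paper, quasiconformal maps may reverse orientation.

\begin{theorem}\label{thmqc}
A homeomorphism of a closed Riemann surface that sends quasicircles to quasicircles is quasiconformal. For $g\geq2$, the automorphism group of the disjointness graph of essential quasicircles on $S_g$ is the group of quasiconformal homeomorphisms.
\end{theorem}

\subsection{Related work}

We first recall the graphs that model homeomorphism groups, and then what was known about their subgroups.

\subsubsection*{Graphs for homeomorphism groups}

The prototype is Ivanov's theorem \cite{Ivanov} that automorphisms of the curve graph come from mapping classes. In unpublished work, Farb--Margalit showed that the disjointness graph of locally flat $(n-1)$-spheres in a manifold $M$ has automorphism group $\homeo(M)$; see \cite{LMPVY}. Their graph depends only on the homeomorphism type of $M$. Long--Margalit--Pham--Verberne--Yao \cite{LMPVY} proved that $\aut\fc{S_g}\cong\homeo(S_g)$ for $g\geq2$. Le~Roux--Wolff \cite{LRW} obtained the same conclusion for a variant defined on every surface with a nonseparating curve.

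\subsubsection*{Graphs for subgroups}

Le~Roux--Wolff also showed that the automorphisms of a smooth version of their graph come from homeomorphisms, which need not be differentiable. Booth \cite{Booth} identified the automorphism group of the graph of essential $C^k$ curves on $S_g$ with the group of homeomorphisms that preserve $C^k$ curves. This group is strictly larger than $\diff^k(S_g)$, and she describes it for $k=1$ in \cite{BoothC1}.

Booth--Nolte--Verberne \cite{BNV} raise the issue of which classical subgroups of $\homeo(S_g)$ can be reached through fine graphs. They give the first example: the quasiconformal group consists of those automorphisms of the quasicircle graph that coarsely preserve the quasicircle constants. Theorem~\ref{thmqc} removes this extra condition. We know of no earlier fine graph whose automorphism group is a diffeomorphism group.

Takens \cite{Takens} and Filipkiewicz \cite{Fil} recover the smooth structure of $M$ from the group $\diff^\infty(M)$. Their results do not apply here, since a graph automorphism is not known in advance to normalize that group.

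\subsection{Overview of the proof and paper outline}

We first turn a graph isomorphism into a homeomorphism, and then prove that the homeomorphism is a diffeomorphism.

\subsubsection*{Step 1: From the graph to a homeomorphism}
Section~\ref{sectionnested} uses the key idea of Booth \cite[Section 2]{Booth}. She refined the convergent sequences of Farb--Margalit by requiring them to be nested, so that points are detected by separation and no curve has to be drawn through a given sequence. We carry this out in all dimensions. Since it needs no interpolation, the argument applies even to analytic spheres.

\subsubsection*{Step 2: From a homeomorphism to a diffeomorphism}
In Section~\ref{sectionderiv} we show that a homeomorphism preserving staircase spheres is $C^r$.

\p{Key difference: Sampling a foliation} Booth observed that some convergent sequences have no infinite subset on a $C^2$ curve. A homeomorphism can misbehave along such a sequence without any smooth curve noticing. A staircase sphere, in contrast, can contain pieces of infinitely many leaves of a foliation near $p$. An adapted chart for its image then straightens all of these pieces at once.

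\subsubsection*{Step 3: Essential curves and analytic spheres}
Theorem~\ref{thmsurface} needs a replacement for Step 1, because essential curves cannot shrink to a point. In Section~\ref{sectionessential} we encode points by bouquets of curves, as in \cite{LRW}, and recognize bouquets with the hulls of \cite{LMPVY}. Theorem~\ref{thmanalytic} needs a replacement for Step 2, because analytic spheres cannot be changed locally. In Section~\ref{sectionanalytic} we recover analytic functions as cross-ratios of tangent planes.

\subsubsection*{Step 4: Completing the proofs}
Section~\ref{sectionfinal} assembles these results and proves Theorem~\ref{thmqc} with a quasiconformal form of the sampling in Step 2.

\section{Constructing the homeomorphism}\label{sectionnested}

Here we carry out Step 1. A \emph{round sphere} is the boundary of a closed Euclidean ball in a $C^r$ chart.

\begin{prop}\label{prophomeo}
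Let $\F$ and $\F'$ be families of nonempty compact connected subsets of $M$ and $N$, each containing all round spheres. Every isomorphism $\alpha$ between their disjointness graphs is induced by a unique homeomorphism $M\to N$.
\end{prop}

\p{Sides} A \emph{side} of a vertex $a$ is a component of its complement. Every open set is the union of the vertices that it contains.

\begin{lemma}\label{sides}
There is a bijection $U\mapsto U^\alpha$ from the sides of $a$ to the sides of $\alpha(a)$ such that a vertex $c$ lies in $U$ if and only if $\alpha(c)$ lies in $U^\alpha$.
\end{lemma}

\begin{proof}
It suffices to show that two vertices disjoint from $a$ lie in the same side exactly when they are joined by a finite chain of vertices, all disjoint from $a$, with consecutive ones intersecting. Such a chain is connected, so it lies in one side. Conversely, all points close enough to a given point of a side $U$ share a round sphere in $U$ with it. So the points of $U$ that can be reached by chains from a given vertex form an open and closed subset of $U$.
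\end{proof}

\p{Nested sequences} A \emph{region} is a closed set $K=a\cup U$, where $U$ is a side of a vertex $a$. Put $K^\alpha=\alpha(a)\cup U^\alpha$. A vertex misses $K$ exactly when it lies in another side of $a$. Thus $c$ meets $K$ if and only if $\alpha(c)$ meets $K^\alpha$.

A sequence of regions $(K_i)$ is \emph{nested} if $K_{i+1}\subset K_i$ for all $i$. This inclusion holds exactly when every vertex missing $K_i$ also misses $K_{i+1}$. So $(K_i^\alpha)$ is nested as well. The next lemma is Booth's convergence criterion in this setting.

\begin{lemma}\label{converge}
The intersection of a nested sequence $(K_i)$ is a single point if and only if
\begin{enumerate}[label=$(\roman*)$,topsep=2pt]
\item some vertex meets every $K_i$, and
\item any two vertices that meet every $K_i$ intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, a vertex meets every $K_i$ exactly when it meets $L=\bigcap K_i$. Every point lies on a vertex, so $(i)$ says that $L$ is nonempty. Distinct points lie on disjoint round spheres, so $(ii)$ says that $L$ has at most one point.
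\end{proof}

\begin{proof}[Proof of Proposition~\ref{prophomeo}]
Given $p\in M$, take closed round balls $K_i$ shrinking to $p$. By Lemma~\ref{converge}, $\bigcap K_i^\alpha$ is a single point $f(p)$. For every vertex $c$,
$$p\in c\iff f(p)\in\alpha(c).$$
A point is determined by the vertices through it. So $f(p)$ does not depend on the balls, the same construction for $\alpha^{-1}$ gives an inverse to $f$, and $f$ is the only bijection with $f(c)=\alpha(c)$ for all $c$. Each side $U$ is a union of vertices, so $f(U)=U^\alpha$. Open round balls are sides and form a basis for the topology. Hence $f$ is open, and likewise so is $f^{-1}$.
\end{proof}

\section{Recovering the derivatives}\label{sectionderiv}

We turn to Step 2. Let $\F(M)$ and $\F(N)$ be the sets of all staircase spheres in $M$ and $N$. When $M=N=S_g$, we also allow both to be the set of essential staircase curves.

\begin{prop}\label{propsmooth}
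A homeomorphism $f:M\to N$ that maps $\F(M)$ onto $\F(N)$ is a $C^r$ diffeomorphism.
\end{prop}

Throughout the section, charts and submersions are $C^r$, and $q=f(p)$. We use the convention that $r-1=r$ when $r$ is $\infty$ or $\omega$.

\subsection{Building staircase spheres}

A point of a hypersurface $a$ is \emph{regular} if $a$ is a $C^1$ submanifold near it. The \emph{conormal} at such a point is the line of covectors that vanish on the tangent plane. A wall or hyperplane \emph{has normal $x_i$} if the coordinate $x_i$ is constant on it.

\begin{lemma}\label{regular}
Let $x$ be a chart adapted to $a$ at $p$. Within this chart:
\begin{enumerate}[label=$(\roman*)$,topsep=2pt]
\item Regular points are dense in every wall contained in $a$, and hence in $a$. Near each regular point other than $p$, the set $a$ agrees with a hyperplane with some normal $x_i$.
\item If all regular points in a punctured neighborhood of $p$ have the same normal $x_i$, then $a=\{x_i=0\}$ near $p$.
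\end{enumerate}
\end{lemma}

\begin{proof}
Away from $p$, write $a$ locally as a finite union of walls. An interior point of a wall $W\subset a$ is regular if all of these walls that contain it are parallel to $W$. Such points are dense in $W$. On a $C^1$ piece of $a$, the tangent plane is continuous and is a coordinate plane on a dense set, so it is locally constant. This gives $(i)$.

In $(ii)$, all walls near $p$ have normal $x_i$, so $x_i$ is locally constant on $a\setminus\{p\}$ there. Take a small ball about $p$ in the manifold $a$. Each component of the punctured ball has $p$ in its closure, so $x_i=0$ on the ball. Invariance of domain finishes the proof.
\end{proof}

\p{Pushing} Let $x$ be any chart centered at $p$. Some $a_0\in\F(M)$ agrees with $\{x_1=0\}$ near $p$. For spheres, take the boundary of a small box. For essential curves, close up a short segment of $\{x_1=0\}$ to a nonseparating curve, using a piecewise geodesic arc transverse to the segment at its ends. This is a staircase curve, since two transverse $C^r$ arcs lie on the axes of a chart.

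Suppose that a topological ball $B$ is a finite union of coordinate boxes, and that it meets a sphere in a wall $D\subset\partial B$. To \emph{push across $B$} is to replace $D$ by the closure of $\partial B\setminus D$. We will push $a_0$ inside a sequence of disjoint sets that omit $p$ and converge to $p$, finitely many times in each. This replaces a null sequence of disjoint disks by other disks, so the result is again a sphere through $p$. The chart $x$ is adapted to it, and on a surface its homotopy class is unchanged. So it belongs to $\F(M)$.

\begin{lemma}\label{fingers}
Let $z_k\neq p$ be points with $|z_{k+1}|\leq|z_k|/5$ in the chart $x$. Let $i_k$ be indices such that $i_k=1$ whenever $x_1(z_k)=0$. Then some $a\in\F(M)$ agrees near $z_k$, for all large $k$, with the hyperplane through $z_k$ with normal $x_{i_k}$.
\end{lemma}

\begin{proof}
The shells $|z_k|/2<|x|<2|z_k|$ are disjoint. If $x_1(z_k)=0$, we do nothing in the $k$th shell. Otherwise, join $\{x_1=0\}$ to $z_k$ by an embedded arc in the shell made of finitely many segments parallel to the axes. Choose it to meet $\{x_1=0\}$ only at its initial point and to end parallel to the $x_{i_k}$-axis. Thicken the arc to a thin tube $B_k$ with cubical cross section and with $z_k$ at the center of its end face. Now push $a_0$ across $B_k$.
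\end{proof}

We call $B_k$ a \emph{finger} and $D_k=B_k\cap a_0$ its \emph{base}. Once the arc is chosen, the base can be made as small as we like.

\begin{lemma}\label{walls}
Let $t_k\to0$ be distinct nonzero numbers, and let $\delta_k\to0$ be positive. Then some $a\in\F(M)$ contains all but finitely many of the walls $W_k=[-\delta_k,\delta_k]^{n-1}\times\{t_k\}$.
\end{lemma}

\begin{proof}
Choose disjoint intervals $I_k=[t_k-2\epsilon_k,t_k+2\epsilon_k]$ that omit $0$. For each large $k$, dig a pit by pushing $a_0$ across $[-\delta_k,0]\times[-2\delta_k,2\delta_k]^{n-2}\times I_k$. Then push the floor of the pit across $[-\delta_k,\delta_k]^{n-1}\times[t_k,t_k+\epsilon_k]$. The wall $W_k$ is one of the new faces.
\end{proof}

\subsection{Images of foliations}

Let $u$ be a real-valued submersion near $p$, and call its level sets \emph{leaves}. A leaf agrees locally with a member of $\F(M)$, so regular points are dense in its image under $f$. Consider sequences $z_k\to p$, with $z_k\neq p$, such that $f(z_k)$ is a regular point of the image of the leaf through $z_k$. Let $\Omega(u)\subset\mathbb{P}T_q^*N$ be the set of all limits of the conormals at $f(z_k)$ along such sequences. It is nonempty by compactness.

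\begin{lemma}\label{basis}
If $x$ is a chart centered at $p$, then $\Omega(x_1)\cup\cdots\cup\Omega(x_n)$ consists of exactly $n$ lines, and these are linearly independent.
\end{lemma}

\begin{proof}
Take finitely many lines in the union, and a sequence realizing each. For $i\neq1$, we may move the points of a sequence for $\Omega(x_i)$ slightly within their leaves so that they avoid $\{x_1=0\}$. Interleave sparse subsequences and apply Lemma~\ref{fingers} to get $a\in\F(M)$. Each chosen line is then a limit of conormals of $f(a)$. If $y$ is adapted to $f(a)$ at $q$, Lemma~\ref{regular} shows that each line is spanned by some $dy_j(q)$. So the lines in the union are independent.

To find $n$ of them, build a new $a$ with infinitely many fingers $B_k$, with tips $z_k$ and with bases so small that
\begin{equation}\label{thin}
\diam f(D_k)\big/\dist\big(f(z_k),f(D_k)\big)\to0.
\end{equation}
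Changes of chart are locally bi-Lipschitz, so we may measure in a chart $y$ adapted to $f(a)$ at $q$. We claim that each $y_j$ is the normal of $f(a)$ at regular points in every punctured neighborhood of $q$.

Suppose not. Then for large $k$, the set $f(\partial B_k\setminus D_k)$ is covered by finitely many walls, all parallel to the $y_j$-axis. Almost every line parallel to that axis misses these walls. Choose such a line through an interior point $w$ of $f(B_k)$ very close to $f(z_k)$. In both directions from $w$, the line must leave $f(B_k)$ through $f(D_k)$. So $w$ is within $\diam f(D_k)$ of $f(D_k)$. This contradicts \eqref{thin} and proves the claim.

The regular points of $f(a)\setminus\{q\}$ with normal $y_j$ form an open subset of $f(a)$. We may therefore choose a sequence of them, converging to $q$, whose preimages are regular points of $a$. At those preimages, $a$ agrees with a leaf of some $x_i$. Hence the line spanned by $dy_j(q)$ lies in the union, for every $j$.
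\end{proof}

\begin{lemma}\label{single}
For every submersion $u$ at $p$, the set $\Omega(u)$ is a single line.
\end{lemma}

\begin{proof}
First note that every line in $T_q^*N$ lies in $\Omega(v)$ for some $v$. Indeed, take $b\in\F(N)$ regular at $q$ with that conormal, and a chart $x$ adapted to $f^{-1}(b)$ at $p$. By Lemma~\ref{regular}, the line lies in some $\Omega(x_i)$.

Now suppose that $\Omega(u_1)$ has at least two elements. Complete $u_1$ to a chart $(u_1,\ldots,u_n)$ and put $\Lambda=\bigcup\Omega(u_i)$. Since $|\Lambda|=n$, one of $u_2,\ldots,u_n$, say $u_n$, can be omitted without changing the union. Let $H$ be the span of $du_1,\ldots,du_{n-1}$ at $p$. By Lemma~\ref{basis}, $\Omega(v)\subset\Lambda$ whenever $dv(p)\notin H$.

Choose $n^2$ submersions with differentials outside $H$, any $n$ of which are independent at $p$. By Lemma~\ref{basis}, each line of $\Lambda$ is missing from $\Omega(v)$ for at most $n-1$ of them. So one of them has $\Omega(v)=\Lambda$. Any submersion $w$ with $dw(p)\in H$ belongs to a chart together with this $v$, and so $\Omega(w)\subset\Lambda$ too. Thus every $\Omega(w)$ lies in the finite set $\Lambda$, contradicting the first paragraph.
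\end{proof}

Denote this line by $\ell_u(q)$. By Lemma~\ref{regular}$(ii)$, the image of the leaf through $p$ is a $C^r$ hypersurface near $q$, with conormal $\ell_u(q)$. This holds for every $p$, so all points of image leaves are regular. The definition of $\Omega(u)$ now shows that the line field $\ell_u$ is continuous. By Lemma~\ref{basis}, submersions with independent differentials have independent line fields.

\begin{lemma}\label{sample}
Let $z_k\to p$ with $u(z_k)\neq u(p)$. There is a $C^r$ submersion $v$ near $q$ such that, for all large $k$ and $l$,
\begin{enumerate}[label=$(\roman*)$,topsep=2pt]
\item $dv$ spans $\ell_u$ at $q$ and at $f(z_k)$, and
\item $v(f(z_k))=v(f(z_l))$ whenever $u(z_k)=u(z_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chart with $x_n=u-u(p)$. Each value of $x_n$ is taken by only finitely many terms of the sequence. So the terms lie in the interiors of walls $W_j$ as in Lemma~\ref{walls}, one for each value. Let $a$ be given by that lemma, and let $y$ be adapted to $f(a)$ at $q$. For large $j$, the image of the interior of $W_j$ is a connected set of regular points of $f(a)$. So some coordinate $y_i$ is constant on it, and $dy_i$ spans $\ell_u$ along it. Since $\ell_u$ is continuous at $q$, the index $i$ is the same for all large $j$. Take $v=y_i$.
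\end{proof}

\subsection{The first derivative}

From now on we use charts to regard $f$ as a map between open subsets of $\R^n$.

\begin{lemma}\label{cone}
The map $f$ is a $C^1$ diffeomorphism.
\end{lemma}

\begin{proof}
Fix $p$ and a unit vector $e$. Put $\Delta(z,h)=f(z+he)-f(z)$. All limits below are taken as $z,z'\to p$ and $h\to0^+$.

\p{Step 1} We show that $\Delta/|\Delta|$ converges. Choose independent linear forms $u_1,\ldots,u_{n-1}$ that vanish on $e$. The image of a line parallel to $e$ is a transverse intersection of image leaves. So it is a $C^1$ curve tangent to the continuous line field annihilated by the $\ell_{u_i}$. The directions of its short chords near $q$ approach the value of this line field at $q$. Since $\Delta$ is continuous and nonzero, their sign is also constant. Thus $\Delta/|\Delta|$ tends to a unit vector $\xi$. By independence, $\ell_u(q)$ does not annihilate $\xi$ when $u$ is linear and $u(e)\neq0$.

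\p{Step 2} We show that $|\Delta(z,h)|/|\Delta(z',h)|\to1$. Take sequences $z_k,z'_k,h_k$, and suppose first that $u(z_k)=u(z_k')$ for a fixed linear form $u$ with $u(e)\neq0$. After a common translation of $z_k$ and $z_k'$, small enough to change the ratio by less than $1/k$, we may assume that $u\neq u(p)$ at the four points $z_k$, $z_k'$, $z_k+h_ke$, $z_k'+h_ke$. Apply Lemma~\ref{sample} to the sequence of all these points. For large $k$,
$$v\big(f(z_k+h_ke)\big)-v\big(f(z_k)\big)=v\big(f(z_k'+h_ke)\big)-v\big(f(z_k')\big).$$
Since $v$ is $C^1$, the left side is $|\Delta(z_k,h_k)|\,(dv_q(\xi)+o(1))$, and similarly for the right side. As $dv_q(\xi)\neq0$, the ratio tends to $1$.

In general, choose independent linear forms $u$ and $u'$, both nonzero on $e$. There are points $z_k''\to p$ with $u(z_k'')=u(z_k)$ and $u'(z_k'')=u'(z_k')$, and we apply the first case twice.

\p{Step 3} Let $0<\epsilon<1/3$. By the first two steps, there is $\eta>0$ such that
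$$|\Delta(z,t)-\Delta(p,t)|\leq\epsilon\,|\Delta(p,t)|\qquad\text{for }|z-p|<2\eta\text{ and }0<t<\eta.$$
Put $Q(z,h)=\Delta(z,h)/h$, for $|z-p|<\eta$ and $0<h<\eta$. If $h=mt$ for an integer $m$, then $\Delta(z,h)=\sum_{j=0}^{m-1}\Delta(z+jte,t)$, and so $|Q(z,h)-Q(p,t)|\leq\epsilon|Q(p,t)|$. It follows that
$$|Q(z,h)-Q(z',h')|\leq\frac{2\epsilon}{1-\epsilon}\,|Q(z',h')|$$
when $h/h'$ is rational, and hence always by continuity. So $Q$ is bounded, bounded away from zero, and Cauchy as $(z,h)\to(p,0^+)$. It therefore has a nonzero limit.

Because $z$ varies in this limit and $p$ was arbitrary, the two-sided derivative $\partial_ef$ exists and is continuous. It is nonzero for every $e$, so $df$ is invertible.
\end{proof}

\subsection{Higher derivatives}

We need a way to test regularity along sequences. The following lemma is in the spirit of Boman's theorem \cite{Boman}, which tests smoothness along curves.

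\begin{lemma}\label{sequences}
Let $\varphi$ be continuous on an open set $V\subset\R^n$, and let $s\in\{1,2,\ldots,\infty,\omega\}$. Suppose that each $q\in V$ has an associated dense open set $O_q\subset V$ with this property: along any sequence in $O_q$ converging to $q$, the function $\varphi$ eventually agrees with some $C^s$ function defined near $q$. Then $\varphi$ is $C^s$.
\end{lemma}

\begin{proof}
For a multi-index $\beta$ with $|\beta|\leq s$, let $D^\beta_h\varphi(z)$ be the iterated difference quotient with step $h>0$. It depends on the values of $\varphi$ at finitely many nodes. Let $(z_k,h_k)\to(q,0)$. Move each $z_k$ slightly, changing the quotient by less than $1/k$, so that all of its nodes lie in $O_q$. The nodes form a sequence converging to $q$, along which $\varphi$ eventually agrees with a $C^s$ function $\psi$. So the quotients converge to $\partial^\beta\psi(q)$.

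Since every sequence gives a limit, $D_h^\beta\varphi(z)$ has a limit as $(z,h)\to(q,0)$, for each $q$. Hence $D_h^\beta\varphi$ converges locally uniformly to a continuous function, which must be the distributional derivative $\partial^\beta\varphi$. This proves the lemma for $s\leq\infty$.

Let $s=\omega$. Fix a sequence $Z$ in $O_q$ converging to $q$ that contains, for every $\beta$, sets of nodes with arbitrarily small step. An analytic $\psi$ that eventually agrees with $\varphi$ along $Z$ has the same Taylor series as $\varphi$ at $q$, so its germ is unique. If $\varphi\neq\psi$ at points arbitrarily close to $q$, we could choose such points in $O_q$ and add them to $Z$. This would contradict uniqueness. So $\varphi=\psi$ near $q$.
\end{proof}

The last step uses $n+1$ foliations to determine a coframe up to scale. This is a classical device from web geometry; see \cite{DJ} for rigidity results of this kind.

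\begin{proof}[Proof of Proposition~\ref{propsmooth}]
By Lemma~\ref{cone}, we may assume that $r\geq2$. Each line field $\ell_u$ is $C^{r-1}$. This follows from Lemma~\ref{sample}$(i)$ and Lemma~\ref{sequences}, applied in an affine chart of projective space, with $O_q$ the complement of the image leaf through $q$.

Write $f^{-1}=(g_1,\ldots,g_n)$. Locally, choose $C^{r-1}$ one-forms $\theta_i$ spanning $\ell_{x_i}$, scaled so that $\sum\theta_i$ spans $\ell_{x_1+\cdots+x_n}$. These lines are also spanned by $dg_i$ and $\sum dg_i$. Therefore
$$dg_i=\lambda\,\theta_i\qquad(i=1,\ldots,n)$$
for a single continuous function $\lambda$ with no zeros.

In the sense of distributions, $d\lambda\wedge\theta_i=-\lambda\,d\theta_i$. Let $X_1,\ldots,X_n$ be the frame dual to the $\theta_i$. Given $j$, choose $i\neq j$ and evaluate on $(X_j,X_i)$ to get
$$X_j\lambda=-\lambda\,d\theta_i(X_j,X_i).$$
These products are defined because $d\lambda$ has order at most $1$ and the other factors are $C^1$. Thus $d\lambda=\lambda\zeta$ for a $C^{r-2}$ one-form $\zeta$. It follows that $\lambda$ is $C^1$ and that $\log|\lambda|$ is a primitive of $\zeta$. So $\lambda$ is $C^{r-1}$, and $f^{-1}$ is $C^r$. By the inverse function theorem, so is $f$.
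\end{proof}

\section{Recovering points from essential curves}\label{sectionessential}

In this section $S=S_g$ with $g\geq2$, and $\alpha$ is an automorphism of $\scg{S}$. Homology and \v{C}ech cohomology have coefficients in $\Z/2$.

\begin{prop}\label{propessential}
The automorphism $\alpha$ is induced by a unique homeomorphism of $S$.
\end{prop}

\subsection{Sides and holes}

A \emph{polygon} is an essential simple closed curve that is piecewise geodesic. Polygons are vertices for every $r$. If a connected open set contains an essential curve, then finger moves show that any two of its points are regular points of a homotopic polygon in that set.

For a finite set $A$ of vertices, write $|A|$ for its union. A component of $S\setminus|A|$ is a \emph{side} if it contains an essential curve, and a \emph{hole} otherwise. As in Lemma~\ref{sides}, $\alpha$ gives a bijection $U\mapsto U^\alpha$ from the sides of $A$ to the sides of $\alpha(A)$. A set of disjoint vertices has no holes. In particular, $\alpha$ preserves nonseparating curves.

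Following \cite{LMPVY}, the \emph{hull} of $A$ is the union of $|A|$ and its holes. A vertex $c$ lies in the hull exactly when every vertex disjoint from $|A|$ is disjoint from $c$. So $\alpha$ preserves this relation.

\begin{lemma}\label{noholes}
If $|A|$ is a finite graph whose complement is a single side, then $S\setminus|\alpha(A)|$ is connected. If in addition no member of $A$ lies in the union of the others, then the same is true for $\alpha(A)$.
\end{lemma}

\begin{proof}
The set $A$ has one side, and its hull contains finitely many vertices. So the same holds for $\alpha(A)$. Suppose that $\alpha(A)$ has a hole $H$. The frontier $\partial H$ has no isolated point, since a punctured neighborhood of such a point would lie in $H$ and also meet a curve of $\alpha(A)$.

A staircase curve is a countable union of points and of compact arcs of regular points. By the Baire category theorem, some nonempty open subset of $\partial H$ lies in one such arc of a curve $c\in\alpha(A)$. So $H$ contains a one-sided neighborhood of a regular point of $c$. Pushing $c$ across small rectangles on that side gives infinitely many vertices in the hull, a contradiction.

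For the last statement, any subset of $A$ also has a single side as its complement, so its hull is its union. Thus no member of $A$ lies in the hull of the others, and $\alpha$ preserves this property.
\end{proof}

\subsection{Bouquets}

A \emph{bouquet at $p$} is a finite set of nonseparating vertices, any two of which intersect exactly in $p$. It is \emph{independent} if its curves are linearly independent in $H_1(S)$, or equivalently if its complement is connected. It is \emph{full} if its curves span $H_1(S)$. An independent bouquet of polygons extends to a full one, by adding arcs that cut its complement into a disk.

\begin{lemma}\label{smallbouquet}
If $A$ is an independent bouquet of $k=2$ or $3$ curves, then $\alpha(A)$ is a bouquet.
\end{lemma}

\begin{proof}
We write $a'$ for $\alpha(a)$, and put $K=|\alpha(A)|$.

\p{Step 1} We show that $\dim\check H^1(K)\leq k$. The complement of a regular neighborhood of $|A|$ is connected, say of genus $h$ with $m$ boundary curves. Its Euler characteristic gives $2h+m-1=2g-k\geq1$. In this subsurface, choose $h$ pairs of polygons that cross once and $m-1$ polygons parallel to distinct boundary curves, with no other intersections. The resulting set $E$ of $2g-k$ curves has connected complement in $S$. Lemma~\ref{noholes} applies to both $A$ and $E$.

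Each curve of $\alpha(E)$ has a point on none of the others, and $S\setminus|\alpha(E)|$ is connected. So some loop crosses that curve once and misses the others. Hence the curves of $\alpha(E)$ are independent in $H_1(S)$. They are disjoint from $K$, so their Poincar\'e duals restrict to zero on $K$. Thus $H^1(S)\to\check H^1(K)$ has rank at most $k$. This map is onto, because $S\setminus K$ is connected and so the last map in the exact sequence
$$H^1(S)\to\check H^1(K)\to H^2_c(S\setminus K)\to H^2(S)$$
is an isomorphism.

\p{Step 2} Suppose that a circle $c$ meets a continuum $X$ but is not contained in it. The Mayer--Vietoris sequence gives $\dim\check H^1(X\cup c)\geq\dim\check H^1(X)+1$, with strict inequality in the finite-dimensional case if $X\cap c$ is disconnected. The curves of $\alpha(A)$ intersect pairwise, and none lies in the union of the others. Add them one at a time and apply Step 1. We find that $a'\cap b'$ is connected for distinct $a,b\in A$. If $A=\{a,b,c\}$, then $c'\cap(a'\cup b')$ is also connected, and so $a'\cap b'\cap c'\neq\emptyset$.

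\p{Step 3} It remains to show that $a'\cap b'$ is not a nondegenerate arc. Here we adapt \cite[Lemma 3.15]{Booth}. If it is such an arc, then $a'\cup b'$ is a theta graph with connected complement. Its third curve, the closure of the symmetric difference, is nonseparating. Surround this curve by an annulus bounded by polygons, thin enough to miss a point of $a'\cap b'$ and a curve of $\alpha(E)$. The complement of the annulus is a side $W^\alpha$ of its two boundary curves. A vertex in $W^\alpha$ meets $a'$ if and only if it meets $b'$. Some vertex in $W^\alpha$ meets both, and some vertex in $W^\alpha$ meets neither.

The same statements hold for $W$, $a$, and $b$. So $W\setminus(a\cup b)$ has a component $Z\neq W$ that contains an essential curve. The frontier of $Z$ in $W$ is nonempty and has no isolated point. It therefore contains a point $z$ that lies on only one of the two curves, say $a$. The union of $Z$ with a small disk about $z$ contains a polygon through $z$. This polygon lies in $W$ and meets $a$ but not $b$, a contradiction.
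\end{proof}

\begin{lemma}\label{fullbouquet}
If $A$ is a full bouquet, then the curves of $\alpha(A)$ have exactly one common point $P(A)$. It equals $\alpha(a)\cap\alpha(b)$ for every independent pair $a,b\in A$.
\end{lemma}

\begin{proof}
Let $\{a,b\}$ and $\{a,c\}$ be independent pairs in $A$. If $\{a,b,c\}$ is an independent triple, then $\alpha(a)\cap\alpha(b)=\alpha(a)\cap\alpha(c)$ by Lemma~\ref{smallbouquet}. Otherwise, choose $d\in A$ outside the span of $a$, $b$, and $c$. The triples $\{a,b,d\}$ and $\{a,c,d\}$ then give the same equality. Two nonseparating curves are independent exactly when their classes differ. So the independent pairs are the edges of a connected graph on $A$, and the lemma follows.
\end{proof}

\begin{lemma}\label{welldefined}
The point $P(A)$ is the same for all full bouquets of polygons at $p$.
\end{lemma}

\begin{proof}
We use arc surgery as in Hatcher \cite{Hatcher}. Let $c$ be a nonseparating polygon through $p$ that meets $|A|\setminus\{p\}$ in finitely many transverse crossings. We show that $P(A)\in\alpha(c)$ by induction on their number. If there are none, apply Lemma~\ref{fullbouquet} to $A\cup\{c\}$.

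Otherwise, follow $c$ from $p$ to its first crossing, which lies on some $a\in A$. Joining this arc to each half of $a$ gives two loops at $p$. Push them off to simple piecewise geodesic loops $a_1$ and $a_2$ that meet $|A|$ and each other only at $p$. We have $[a_1]+[a_2]=[a]$, and together they cross $c$ one time fewer than $a$ does. Form $A'$ by replacing $a$ with those $a_i$ that are nonzero in homology. Both $A'$ and $A\cup A'$ are full bouquets. So $P(A)=P(A\cup A')=P(A')$, and this point lies on $\alpha(c)$ by induction.

It follows that $P(A)=P(B)$ when $A$ and $B$ are in general position away from $p$. Any two full bouquets of polygons at $p$ are in general position with a third.
\end{proof}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition~\ref{propessential}]
Let $f(p)$ be the point given by Lemma~\ref{welldefined}. Suppose that $p$ is a regular point of a nonseparating vertex $c$. Since $S\setminus c$ has positive genus, there are polygons $a$ and $b$ such that $\{a,b,c\}$ is an independent bouquet at $p$. The pair $\{a,b\}$ extends to a full bouquet of polygons, so $\alpha(a)\cap\alpha(b)=\{f(p)\}$. By Lemma~\ref{smallbouquet},
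\begin{equation}\label{incidence}
f(p)\in\alpha(c).
\end{equation}
Distinct points lie on disjoint nonseparating polygons, so $f$ is injective. Also, $f(U)\subset U^\alpha$ for every side $U$ that contains a nonseparating curve.

If $f$ is not continuous, there is a sequence $p_k\to p$ with $f(p_k)\to q\neq f(p)$. Choose nested closed nonseparating annuli $B_1\subset\operatorname{int}B_2$, bounded by polygons, with $q\in\operatorname{int}B_1$ and $f(p)\notin B_2$. Let $U_i$ and $V_i$ be the two sides of $\alpha^{-1}(\partial B_i)$, where $U_i^\alpha=\operatorname{int}B_i$ and $V_i^\alpha=S\setminus B_i$. All four contain nonseparating curves. The set $S\setminus V_1$ is the union of $U_1$ and two vertices, and so it lies in $U_2$. Since $f(p)\notin U_2^\alpha$, we have $p\notin U_2$, and hence $p\in V_1$. Then $p_k\in V_1$ and $f(p_k)\notin B_1$ for large $k$, a contradiction.

By invariance of domain, the continuous injection $f$ is a homeomorphism of $S$. If $c$ is nonseparating, then \eqref{incidence} and the density of regular points give $f(c)\subset\alpha(c)$. Both are circles, so they are equal. The complement of a separating vertex is the union of the nonseparating vertices disjoint from it, so $f(c)=\alpha(c)$ in that case too. Finally, $f$ is unique because every point is the intersection of two vertices.
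\end{proof}

\section{Recovering analytic functions}\label{sectionanalytic}

In this section $n\geq3$, and a \emph{sphere} is an analytic submanifold homeomorphic to $S^{n-1}$. The word \emph{round} refers to the Euclidean metric on $\R^n$.

\begin{prop}\label{propanalytic}
Let $f:U\to U'$ be a homeomorphism from an open ball in $\R^n$ to an open subset of $\R^n$. If $f$ and $f^{-1}$ send spheres to spheres, then $f$ is analytic.
\end{prop}

We use three known results.
\begin{enumerate}[label=(\alph*),topsep=3pt]
\item Every sphere in $\R^n$ has a \emph{defining function}: an analytic function on $\R^n$ with that zero set and with nonzero differential along it. This is a standard consequence of Cartan's theory \cite{Cartan}, since analytic line bundles on $\R^n$ are trivial.
\item Let $P_d$ be homogeneous polynomials of degree $d$. If for each $s$ the series $\sum_d P_d(\tau s)$ converges for all small $\tau$, then $\sum_d P_d$ converges to an analytic function near $0$ (Bochnak--Siciak \cite[Lemma 3]{BS}).
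\item For $n\geq3$, a function on an open ball in $\R^n$ is analytic if its restriction to every round $2$-sphere in the ball through the center is analytic (Bochnak--Koll\'ar--Kucharz \cite[Theorem 2]{BKK}).
\end{enumerate}
If $F$ defines a sphere $a$ and $G$ is analytic near $a$, then for small $t$ the zero set of $F+tG$ in a fixed thin neighborhood of $a$ is again a sphere. We denote it by $\{F+tG=0\}$.

\begin{lemma}\label{projective}
For each $p\in U$ there is a projective isomorphism $T_p:\mathbb{P}T_p^*U\to\mathbb{P}T^*_{f(p)}U'$ that takes the conormal of every sphere $a$ through $p$ to the conormal of $f(a)$.
\end{lemma}

\begin{proof}
Two spheres through $p$ are tangent there if and only if some sphere meets each of them only at $p$. For one direction, take a small round sphere tangent to both. For the other, note that a transverse intersection point is never isolated when $n\geq3$. So $T_p$ is a well-defined bijection.

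Suppose that three distinct lines lie in a plane of covectors. Choose small covectors $\phi_1,\phi_2,\phi_3$ that span them and lie on a common affine line. The round spheres $|x-p|^2=\phi_i(x-p)$ have these conormals at $p$, and the intersection of the first two lies in the third. The images of the first two are transverse at $f(p)$, and their intersection lies in the third image. So the three image conormals lie in a plane. The same applies to $f^{-1}$. Since $n-1\geq2$, the fundamental theorem of real projective geometry shows that $T_p$ is projective.
\end{proof}

\begin{lemma}\label{codimtwo}
If two spheres $a$ and $b$ are transverse, then $f$ is analytic on $a\cap b$.
\end{lemma}

\begin{proof}
Let $F$ and $G$ define $f(a)$ and $f(b)$, and let $y$ be a coordinate function on $U'$. For small $t\neq0$, the four spheres
$$f(a),\qquad f(b),\qquad\{F+tG=0\},\qquad\{F+tyG=0\}$$
contain $f(a\cap b)$. Their conormals there are spanned by $dF$, $dG$, $dF+t\,dG$, and $dF+ty\,dG$. The first three are distinct, and the cross-ratio of the four is $y$. By Lemma~\ref{projective}, the conormals of the four preimages have cross-ratio $y\circ f$ along $a\cap b$. The preimages are analytic spheres, so this cross-ratio is analytic.
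\end{proof}

\begin{lemma}\label{codimone}
The map $f$ is analytic on every round sphere $a\subset U$.
\end{lemma}

\begin{proof}
Normalize so that $a$ is the unit sphere. Fix $p\in a$, and translate $U'$ so that $f(p)=0$. Near $p$ we use coordinates $(s,w)$, where $w=|x|-1$ and $s\in\R^{n-1}$ is the stereographic projection of $x/|x|$ from $-p$. Lines through $s=0$ correspond to great circles through $p$. Each great circle lies in the transverse intersection of $a$ with another round sphere. By Lemma~\ref{codimtwo}, $f|_a$ is analytic on each of these lines. So for every $s$ and small $\tau$ we can write
$$f(\tau s,0)=\sum_d P_d(s)\,\tau^d.$$
We claim that on any finite set, $P_d$ agrees with a homogeneous polynomial map of degree $d$.

\p{Step 1} Choose distinct great circles $\gamma_1,\ldots,\gamma_m$ through $p$ whose lines contain the finite set, with $m\geq d+2$. Choose linear forms $L_j$ on $\R^n$ such that $L_j$ vanishes identically on $\gamma_j$ but on no other $\gamma_i$. Put $\lambda_j=L_j/|x|$ and $h=\lambda_1\cdots\lambda_m$. For small $\epsilon>0$, the sphere $b=\{w=\epsilon h\}$ contains each $(n-2)$-sphere $e_j=a\cap\{L_j=0\}$ and is tangent to $a$ at $p$.

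Let $F$ and $G$ define $f(a)$ and $f(b)$, and let $y$ be a coordinate function on $U'$. For small $t\neq0$, put $c=f^{-1}(\{F+tyG=0\})$. This sphere contains every $e_j$, and it is tangent to $a$ at $p$ by Lemma~\ref{projective}. So near $p$ it is the graph of an analytic function of $s$ that vanishes on each $e_j$. Up to units, the $\lambda_j$ are pairwise nonproportional linear forms in $s$. Hence this function is divisible by $h$, and near $p$ we have $c=\{w=\epsilon\kappa h\}$ with $\kappa=\kappa(s)$ analytic.

\p{Step 2} Fix $j$, and let $\tau$ be a linear parameter on the line corresponding to $\gamma_j$. Along $\gamma_j$, say that the line spanned by $dw-\sigma\,d\lambda_j$ has slope $\sigma$. The conormals of $a$, $b$, and $c$ have slopes
$$0,\qquad\sigma_b=\epsilon\prod_{i\neq j}\lambda_i,\qquad\sigma_c=\kappa\,\sigma_b.$$
Here $\sigma_b=O(\tau^{m-1})$, and $\sigma_b\neq0$ for small $\tau\neq0$.

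The set $f(e_j)$ is a transverse intersection of two spheres. Along $f(\gamma_j)$ near $0$, choose a continuous unit covector $\theta$ that annihilates the tangent space of $f(e_j)$ and is orthogonal to $dF$. Give the line spanned by $dF+\sigma'\theta$ the slope $\sigma'$. By Lemma~\ref{projective}, $f$ acts on slopes by
$$\sigma'=\frac{A\sigma}{1+B\sigma},\qquad A\neq0.$$
The coefficients are continuous in $\tau$, since they are determined by the images of three pairwise transverse round spheres containing $e_j$. So for small $\tau\neq0$,
$$\frac{\sigma_c'}{\sigma_b'}=\kappa\,\frac{1+B\sigma_b}{1+B\sigma_c}=\kappa+O(\tau^{m-1}).$$

We can also compute this ratio directly. The function $\mu=\langle dG,dF\rangle/|dF|^2$ is analytic near $0$, and $\mu(0)\neq0$ by tangency. Along $f(\gamma_j)$ we have $dG=\mu\,dF+\nu\theta$ for some $\nu$. Then $\sigma_b'=\nu/\mu$ and $\sigma_c'=ty\nu/(1+ty\mu)$. So the ratio is the value of
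$$Y=\frac{ty\mu}{1+ty\mu}.$$
This function is analytic near $0$, does not depend on $j$, and has $dY=t\mu(0)\,dy$ at $0$.

\p{Step 3} Let $y$ run over the $n$ coordinates. The resulting functions $Y$ form an analytic chart $\mathbf{Y}$ at $0$, and the functions $\kappa$ form an analytic map $\mathbf{K}$. By Step 2, $\mathbf{K}(0)=0$ and
$$f=\mathbf{Y}^{-1}\circ\mathbf{K}+O(\tau^{m-1})$$
along every $\gamma_j$. Since $d\leq m-2$, this proves the claim.

Now fix a finite set on which homogeneous polynomials of degree $d$ are determined, and apply the claim to this set with one arbitrary point added. It follows that $P_d$ is a homogeneous polynomial map. By (b), $\sum P_d$ is analytic on a ball about $s=0$. It agrees with $f|_a$ near $0$ on each diameter of the ball, and hence on the whole diameter, since both are analytic there. So $f|_a$ is analytic near $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propanalytic}]
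A round $2$-sphere in $U$ through the center of $U$ lies on a round $(n-1)$-sphere in $U$. The proposition now follows from Lemma~\ref{codimone} and (c).
\end{proof}

\section{Finishing the proofs}\label{sectionfinal}

In each of our graphs, the relevant diffeomorphisms preserve the vertices and edges. So we only need to show that each isomorphism comes from exactly one of them.

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prophomeo}, an isomorphism $\sg{M}\to\sg{N}$ is induced by a unique homeomorphism. By Proposition~\ref{propsmooth}, this homeomorphism is a $C^r$ diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsurface}]
Apply Proposition~\ref{propessential} and then Proposition~\ref{propsmooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmanalytic}]
By Proposition~\ref{prophomeo}, the isomorphism is induced by a unique homeomorphism $f$. Applying Proposition~\ref{propanalytic} on small coordinate balls shows that both $f$ and $f^{-1}$ are analytic.
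\end{proof}

\p{Quasicircles} A Jordan curve has \emph{$k$-bounded turning} if any two of its points $x,y$ bound a subarc of diameter at most $k\dist(x,y)$. It is a quasicircle if this holds for some $k$. We use a theorem of Aseev \cite{Aseev}, in the form recalled in \cite[Section 2]{BNV}, together with Ahlfors' quantitative characterization of quasicircles by bounded turning. They give the following. An embedding of a plane domain into the plane is quasiconformal if, for some $k$, every point has a neighborhood in which all circles have images with $k$-bounded turning.

\begin{proof}[Proof of Theorem~\ref{thmqc}]
Suppose that a homeomorphism $f$ is not quasiconformal. We construct a quasicircle whose image is not one, and which is essential if the genus is positive.

By compactness, there is a point $p$ such that $f$ is not quasiconformal on any neighborhood of $p$. Points are removable, so the same is true of punctured neighborhoods. Work in conformal coordinates centered at $p$ and $f(p)$. Aseev's theorem gives circles $C_k$, with centers $c_k$ and radii $\rho_k$, such that
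$$\rho_k<|c_k|/100,\qquad|c_{k+1}|<|c_k|/100,$$
and $f(C_k)$ does not have $k$-bounded turning. So $C_k$ has an arc $J_k$, contained in a semicircle, whose endpoints $x_k$ and $y_k$ satisfy $\diam f(J_k)>k\,|f(x_k)-f(y_k)|$.

Let $\Gamma_0$ be a smooth simple closed curve that agrees with the real axis near $p$, and that is essential if the genus is positive. For each large $k$, we move $\Gamma_0$ by three diffeomorphisms supported in the annulus $|c_k|/4<|z|<4|c_k|$.
\begin{enumerate}[label=(\arabic*),topsep=3pt]
\item A twist that rotates $|c_k|/2\leq|z|\leq2|c_k|$ rigidly brings the curve through $c_k$.
\item A twist supported in $|z-c_k|<3\rho_k$ that rotates $|z-c_k|\leq2\rho_k$ rigidly lines it up with the diameter of the semicircle.
\item A similar copy of one fixed diffeomorphism, supported in $|z-c_k|<2\rho_k$, bends this diameter onto the semicircle.
\end{enumerate}
The twist angles are at most $\pi$, so the dilatations can be bounded independently of $k$. The annuli are disjoint and shrink to $p$. Hence these maps together define a quasiconformal homeomorphism, and it takes $\Gamma_0$ to a homotopic quasicircle $\Gamma$ containing $J_k$ for all large $k$. The points $f(x_k)$ and $f(y_k)$ divide $f(\Gamma)$ into $f(J_k)$ and an arc whose diameter is bounded below. So $f(\Gamma)$ does not have bounded turning.

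This proves the first statement. For the second, Booth--Nolte--Verberne \cite{BNV} show that for $g\geq2$ every automorphism of the graph of essential quasicircles is induced by a homeomorphism. We have just shown that this homeomorphism is quasiconformal. It is unique, and every quasiconformal homeomorphism acts on the graph.
\end{proof}

\section{Examples}\label{examples}

We close with two homeomorphisms that mark the limits of Theorem~\ref{thmanalytic}.

\subsection*{Example 1: Analytic curves in the plane}

This is an analytic variant of the examples in \cite{LRW} and \cite{Booth}. Define $f:\mathbb{C}\to\mathbb{C}$ by $f(0)=0$ and
$$f(z)=z\,\big(2+\cos(2\arg z)\big).$$
A regular analytic arc through $0$ has the form $z=\tau w(\tau)$ with $w(0)\neq0$. Along it, $\cos(2\arg z)=\operatorname{Re}(w^2)/|w|^2$ is analytic in $\tau$. So $f$ sends analytic curves to analytic curves, and the same reasoning applies to $f^{-1}$. But $f$ is homogeneous of degree $1$ and not linear, so it is not differentiable at $0$.

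\subsection*{Example 2: Smooth spheres in any dimension}

This example extends Booth's observation about the curve $y=|x|^{3/2}$. Choose exponents $1=e_1<\cdots<e_n<2$. For $t=4^{-k}$, let $B_k\subset\R^n$ be the ball of radius $t^2$ about $(t^{e_1},\ldots,t^{e_n})$. A $C^2$ hypersurface through $0$ has an equation $L(x)+O(|x|^2)=0$, where $L$ is a nonzero linear form. For large $k$, we have $|L|\geq ct^{e_n}$ on $B_k$ with $c>0$, while $|x|^2=O(t^2)$. So every compact $C^2$ hypersurface meets only finitely many of the $B_k$.

Let $f$ be the identity outside these balls, and on each $B_k$ let it be a smooth diffeomorphism, supported in the interior, whose derivative somewhere has norm at least $k$. Then $f$ and $f^{-1}$ preserve $C^r$ spheres for all $2\leq r\leq\infty$, but $f$ is not $C^1$.

\end{document}
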